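\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\DD}{{\mathcal D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short existence proof for an ion-transport system]{A short existence proof
for a degenerate cross-diffusion system for ion transport}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The theorem of Gerstenmayer and J\"ungel on global bounded weak solutions to a
Poisson-Nernst-Planck system with size exclusion and mixed Dirichlet-Neumann boundary
conditions is given a short, self-contained proof. The approximate problem is an
ordinary differential equation for the chemical potentials, and only one limit is
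taken. Weak convergence of the fluxes makes the concentrations converge weakly at every
time, and the degeneracy is then overcome by expanding two squares. No time
discretization, higher-order regularization, fixed-point argument, or Aubin-Lions lemma
is needed. An example shows that a condition on the boundary data, which the original
proof uses without listing it among the hypotheses, cannot be omitted.
\end{abstract}

\keywords{Ion transport, cross diffusion, existence of weak solutions, entropy method,
Galerkin approximation.}

\subjclass[2020]{35K51, 35K65, 35Q92.}

\maketitle


\section{Introduction}

Ions in a narrow channel compete for the available space. Burger, Schlake, and Wolfram
\cite{BSW12} included this effect in the Poisson-Nernst-Planck equations and obtained a
cross-diffusion system that degenerates wherever the solvent is displaced completely.
Gerstenmayer and J\"ungel \cite[Theorem 1]{GeJu18} proved that the transient problem
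with mixed boundary conditions has a global bounded weak solution. The purpose of this
paper is to give a simpler proof of their theorem.

\subsection{Model equations}

The unknowns are the volume fractions $u=(u_1,\ldots,u_n)$ of the ions and the electric
potential $\Phi$. Given any vector $u\in\R^n$, we write $u_0=1-\sum_{i=1}^nu_i$ for the
corresponding solvent fraction. In a bounded domain $\Omega\subset\R^d$, we consider
\begin{align}
  & \pa_tu_i=\diver J_i,\quad J_i=D_i\big(u_0\na u_i-u_i\na u_0+u_0u_i\na F_i\big),
  \quad F_i=\beta z_i\Phi+W_i, \label{1.eq} \\
  & {-\lambda^2}\Delta\Phi=\sum_{j=1}^nz_ju_j+f, \label{1.poi}
\end{align}
where $i=1,\ldots,n$. Species $i$ has the diffusivity $D_i$ and the valence $z_i$, and
it is subject to the external potential $W_i(x)$. The constants $\beta$ and $\lambda^2$
are the inverse thermal voltage and the scaled permittivity, and $f(x)$ is a fixed
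background charge. With contacts $\Gamma_D$ and insulating walls $\Gamma_N$, the
boundary and initial conditions read
\begin{equation}\label{1.bic}
\begin{aligned}
  & J_i\cdot\nu=\na\Phi\cdot\nu=0\ \mbox{ on }\Gamma_N,\qquad
  u_i=u_i^D,\ \Phi=\Phi^D\ \mbox{ on }\Gamma_D, \\
  & u_i(\cdot,0)=u_i^0\ \mbox{ in }\Omega.
\end{aligned}
\end{equation}
The solution has to stay in the closure of the simplex
$$
  \DD=\{u\in\R^n:u_0,u_1,\ldots,u_n>0\},
$$
although there is no maximum principle. Moreover, the diffusion matrix is in general not
positive semidefinite, and no bound for $\na u_i$ is available where $u_0$ vanishes.

Without potentials, these difficulties were resolved in \cite{BDPS10,Jue15,ZaJu17} by
what is now called the boundedness-by-entropy method. The proof in \cite{GeJu18} extends
this method to \eqref{1.eq}-\eqref{1.bic}. It discretizes in time, adds an elliptic
operator of order $2m>d$, and solves each time step by the Leray-Schauder theorem, with
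a semilinear Poisson problem inside the fixed-point map. It then removes in turn the
regularization, a smoothing of the boundary data, and the time step. The last limit uses
two Aubin-Lions lemmas, one for piecewise constant functions and one of degenerate type.

The later constructions that we know of come from numerical schemes. The finite-element
proof in \cite{GeJu19} has three approximation parameters, uses the Leray-Schauder
theorem, and relies on \cite{GeJu18} for its final limit. The convergence proofs for
the finite-volume and control-volume schemes in \cite{BeEy26,CCGJ19,CHM24} require
discrete compactness tools, polytopal domains, and no-flux conditions for the ions.
The space-time Galerkin method of \cite{BPS22} avoids time stepping, but it needs a
fixed-point theorem, two limits, and the div-curl lemma, and its coercivity hypothesis
excludes the degeneracy of \eqref{1.eq}.

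\subsection{Key idea of the proof}

Since the concentrations are bounded, the Poisson equation bounds $\na F_i$ in
$L^2(\Omega)$. We may therefore leave the potentials out of the entropy and use only the
mixing entropy and the chemical potentials,
$$
  h(u)=\sum_{i=0}^nu_i\log u_i,\qquad \mu_i=\frac{\pa h}{\pa u_i}=\log\frac{u_i}{u_0},
  \quad i=1,\ldots,n.
$$
The inverse of $u\mapsto\mu$ is the map
\begin{equation}\label{1.U}
  U:\R^n\to\DD,\qquad U_i(\mu)=\frac{e^{\mu_i}}{1+\sum_{j=1}^ne^{\mu_j}}.
\end{equation}
It does not involve $\Phi$, so the Poisson equation remains linear. We write
$\mu=\mu^D+v$, where $U(\mu^D)=u^D$, and apply the Galerkin method to
\begin{equation}\label{1.reg}
  \pa_t(u_i+\eps v_i)=\diver\big(D_iu_0u_i\na(\mu_i+F_i)\big),\qquad u=U(\mu).
\end{equation}
This gives an ordinary differential equation for $v$. The term $\eps v$ adds
$\frac\eps2\|v\|_{L^2(\Omega)}^2$ to the entropy, which rules out blow-up. The parameter
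$\eps$ is tied to the Galerkin dimension, so there is only one limit.

For the compactness, we start from the fluxes. Once they converge weakly, the
time-integrated equation shows that the concentrations converge weakly in $L^2(\Omega)$
at \emph{every} time, and hence strongly in $L^2(0,T;H^1(\Omega)')$. The entropy estimate
bounds $u_0$ and $u_0u_i$ in $L^2(0,T;H^1(\Omega))$. Pairing these two facts yields the
strong convergence of $u_0$ and $u_0^{1/2}u_i$, which is all that the flux requires.

The individual devices have predecessors. Galerkin schemes in entropy variables appear,
for instance, in \cite{BPS22,GeJu19}, and the electric potential is kept out of the
entropy variables in \cite{BeEy26}. Mucha, Pokorn\'y, and Zatorska \cite{MPZ15} add a
small multiple of the entropy variable under the time derivative, as one layer of a
Galerkin approximation of compressible mixtures. Braukhoff, Huber, and J\"ungel
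\cite{BHJ22} use a higher-order version of this term to avoid time discretization in a
stochastic population model. The dissipation identity \eqref{2.id} below and the form of
the flux in \eqref{1.weak1} are those of \cite{GeJu18} and go back to
\cite{BDPS10,Jue15}. Pairing a factor that is regular in time with one that is regular in
space is classical \cite[Lemma 5.1]{Lio98} and was applied to degenerate parabolic
equations in \cite{ACM17,Mou16}. Our contribution is to combine these ideas in such a way
that all further approximation layers and compactness lemmas become unnecessary.

\subsection{Main result}

We work under the following assumptions.

\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain. Its
boundary is the disjoint union of a relatively open set $\Gamma_N$ and a set $\Gamma_D$
of positive surface measure.

\item[(A2)] Parameters: $T$, $\beta$, $\lambda$, $D_1,\ldots,D_n$ are positive and
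$z_1,\ldots,z_n$ are real.

\item[(A3)] Given functions: $f\in L^2(\Omega)$ and $W_1,\ldots,W_n\in H^1(\Omega)$.

\item[(A4)] Initial and boundary data: $u^0:\Omega\to\overline\DD$ and
$u^D:\Omega\to\DD$ are measurable, $\Phi^D\in H^1(\Omega)$, and
$\mu_i^D:=\log(u_i^D/u_0^D)\in H^1(\Omega)$ for $i=1,\ldots,n$.
\end{itemize}

Let $Q_T=\Omega\times(0,T)$, and let $V=H_D^1(\Omega)$ be the space of functions in
$H^1(\Omega)$ whose trace vanishes on $\Gamma_D$.

\begin{theorem}[Global existence of weak solutions]\label{thm.ex}
Under Assumptions (A1)-(A4), there are functions $u:Q_T\to\overline\DD$ and $\Phi$ such
that, for $i=1,\ldots,n$,
$$
  u_0^{1/2},\ u_0^{1/2}u_i\in L^2(0,T;H^1(\Omega)),\quad \pa_tu_i\in L^2(0,T;V'),\quad
  \Phi-\Phi^D\in C([0,T];V),
$$
and such that, for all $\phi$, $\theta\in L^2(0,T;V)$,
\begin{align}
  & \int_0^T\langle\pa_tu_i,\phi\rangle\,dt
  + D_i\int_{Q_T}u_0^{1/2}\big(\na(u_0^{1/2}u_i)-3u_i\na u_0^{1/2}\big)
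  \cdot\na\phi\,dxdt \nonumber \\
  &\phantom{xx}{}+D_i\int_{Q_T}u_0u_i(\beta z_i\na\Phi+\na W_i)\cdot\na\phi\,dxdt=0,
  \label{1.weak1} \\
  & \lambda^2\int_{Q_T}\na\Phi\cdot\na\theta\,dxdt
  =\int_{Q_T}\bigg(\sum_{j=1}^nz_ju_j+f\bigg)\theta\,dxdt. \label{1.weak2}
\end{align}
Furthermore, $u_i(0)=u_i^0$ in $V'$, and for a.e.\ $t\in(0,T)$ the traces satisfy
\begin{equation}\label{1.trace}
  u_0=u_0^D,\qquad u_0^{1/2}u_i=(u_0^D)^{1/2}u_i^D\qquad\mbox{on }\Gamma_D.
\end{equation}
\end{theorem}

Besides basic integration theory and weak compactness in Hilbert spaces, the proof uses
only Peano's theorem, the Lax-Milgram lemma, and standard facts about $H^1(\Omega)$: the
chain rule, traces, the Poincar\'e inequality, and Rellich's theorem.

\begin{remark}\rm
1.~The condition $\mu^D\in H^1(\Omega;\R^n)$ is automatic if
$u_0^D,\ldots,u_n^D\in H^1(\Omega)$ are bounded below by a positive constant. The list
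of hypotheses in \cite{GeJu18} asks only that these functions lie in $H^1(\Omega)$ and be
positive in $\Omega$. The proof there, however, assumes that
$w_i^D=\mu_i^D+\beta z_i\Phi^D$ lies in $H^1(\Omega)$; see the constant $C(w^D)$ in
Section 1.3 and the end of Step 3 in Section 2 of that paper. This is exactly our
condition. It has to be read as part of the theorem, since the conclusion can fail if
the data are merely positive at each point of $\Omega$ (Lemma \ref{lem.counter}).

2.~In the other respects, our assumptions are weaker than those of \cite{GeJu18}. The
initial concentrations may vanish, the functions $f$, $W_i$, $\Phi^D$ may be unbounded,
$W_i$ need not satisfy boundary conditions, and $\Phi^D$ need not solve a Poisson
problem.

3.~The paper \cite{GeJu18} also contains a uniqueness result for equal diffusivities and
valences under additional regularity. It is independent of the existence theorem and is
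not considered here.
\qed
\end{remark}

Section \ref{sec.ex} contains the proof of Theorem \ref{thm.ex}, and the Appendix gives
the example concerning the boundary data.


\section{Existence of solutions}\label{sec.ex}

Throughout, $C$ denotes constants that depend only on the data in (A1)-(A4). We begin
with two elementary observations.

For $u\in L^2(\Omega;\R^n)$, the Poincar\'e inequality on $V$ and the Lax-Milgram lemma
give a unique weak solution $\Phi[u]\in\Phi^D+V$ to the linear equation \eqref{1.poi}
with test functions in $V$. Testing the equation for the difference of two solutions with
this difference, we find that
\begin{equation}\label{2.Phi}
  \|\Phi[u]-\Phi[\widetilde u]\|_{H^1(\Omega)}\le C\|u-\widetilde u\|_{H^1(\Omega)'}
  \le C\|u-\widetilde u\|_{L^2(\Omega)}.
\end{equation}
In particular, $F_i[u]:=\beta z_i\Phi[u]+W_i$ satisfies $\|F_i[u]\|_{H^1(\Omega)}\le C$
whenever $u$ has values in $\overline\DD$.

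The map \eqref{1.U} satisfies $\pa_jU_i=U_i(\delta_{ij}-U_j)$ for $i=0,\ldots,n$ and
$j=1,\ldots,n$. Hence $U_0,\ldots,U_n$ and $U_0^{1/2}$ are bounded and have bounded
gradients. The Jacobian $U'\in\R^{n\times n}$ is symmetric and positive semidefinite,
because $(\sum_{i=1}^nU_i\xi_i)^2\le\sum_{i=1}^nU_i\xi_i^2$ by the Cauchy-Schwarz
inequality. If $\mu\in H^1(\Omega;\R^n)$ and $u=U(\mu)$, the chain rule shows that
$u_i$, $u_0^{1/2}\in H^1(\Omega)$ and
\begin{equation}\label{2.flux}
  u_0u_i\na\mu_i=u_0\na u_i-u_i\na u_0
  =u_0^{1/2}\na(u_0^{1/2}u_i)-3u_0^{1/2}u_i\na u_0^{1/2}.
\end{equation}

\medskip
{\em Step 1: The Galerkin problem.}
Let $V_1\subset V_2\subset\cdots$ be finite-dimensional subspaces of $V$ whose union is
dense in $V$, and thus in $L^2(\Omega)$. We can choose $g^N\in V_N^n$ such that
\begin{equation}\label{2.init}
  U(\mu^D+g^N)\to u^0\quad\mbox{in }L^2(\Omega;\R^n)\mbox{ as }N\to\infty.
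\end{equation}
Indeed, for $0<\delta<1$, the function with components $(1-\delta)u_i^0+\delta/(n+1)$
has bounded chemical potentials, so it equals $U(\mu^D+g)$ for some
$g\in L^2(\Omega;\R^n)$. It tends to $u^0$ as $\delta\to0$, and since $U$ is Lipschitz
continuous, it remains to approximate $g$ in $L^2(\Omega;\R^n)$. We now set
$$
  \eps_N=\big(N+\|g^N\|_{L^2(\Omega)}^2\big)^{-1},\quad\mbox{so that}\quad
  \eps_N\to0,\quad \eps_N\|g^N\|_{L^2(\Omega)}^2\le1.
$$

We look for $v^N\in C^1([0,T];V_N^n)$ with $v^N(0)=g^N$ and
\begin{equation}\label{2.gal}
  \int_\Omega\pa_t(u_i^N+\eps_Nv_i^N)\phi\,dx+\int_\Omega J_i^N\cdot\na\phi\,dx=0
  \quad\mbox{for }\phi\in V_N,\ i=1,\ldots,n,
\end{equation}
where
$$
  \mu^N=\mu^D+v^N,\qquad u^N=U(\mu^N),\qquad
  J_i^N=D_iu_0^Nu_i^N\na\big(\mu_i^N+F_i[u^N]\big).
$$
By construction, $u^N$ takes its values in $\DD$.

\begin{lemma}[Approximate solutions]\label{lem.gal}
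For every $N\in\N$, problem \eqref{2.gal} has a solution, and
\begin{equation}\label{2.ent}
  \eps_N\sup_{0\le t\le T}\|v^N(t)\|_{L^2(\Omega)}^2
  +\sum_{i=1}^n\int_{Q_T}u_0^Nu_i^N|\na\mu_i^N|^2dxdt\le C.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $N$ from the unknowns and from $\eps_N$. Expand $v=\sum_kc_k(t)e_k$
in an $L^2$-orthonormal basis $(e_k)$ of $V_N^n$. Then \eqref{2.gal} becomes
$(M(c)+\eps I)c'=G(c)$, where
$$
  M_{k\ell}(c)=\int_\Omega e_k\cdot U'(\mu)e_\ell\,dx,\qquad
  G_k(c)=-\sum_{i=1}^n\int_\Omega J_i\cdot\na(e_k)_i\,dx.
$$
Since $U$ and $U'$ are bounded and continuous, dominated convergence and \eqref{2.Phi}
show that $M$ and $G$ are continuous in $c$. The matrix $M(c)$ is positive semidefinite,
so $M(c)+\eps I$ is invertible. By Peano's theorem, there is a $C^1$ solution on a maximal
interval $[0,T^*)$, and it is unbounded if $T^*<\infty$.

Consider
$$
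  E(t)=\int_\Omega\Big(h(u)-\mu^D\cdot u+\frac\eps2|v|^2\Big)dx.
$$
As $h'(u)-\mu^D=v$, the time derivative of the integrand is $v\cdot\pa_t(u+\eps v)$.
Locally in time, it is dominated by a multiple of $\sum_k|e_k|^2\in L^1(\Omega)$, so we
may differentiate under the integral. We take $\phi=v_i=\mu_i-\mu_i^D$ in \eqref{2.gal}
and use the inequality
$$
  2(a+b)\cdot(a-p)=|a|^2-|b|^2-|p|^2+|a+b-p|^2\ge|a|^2-|b|^2-|p|^2
$$
for $a,b,p\in\R^d$. Together with $0\le u_0u_i\le1$, this gives
\begin{align*}
  \frac{dE}{dt}
  &=-\sum_{i=1}^nD_i\int_\Omega u_0u_i(\na\mu_i+\na F_i[u])\cdot(\na\mu_i-\na\mu_i^D)dx \\
  &\le-\sum_{i=1}^n\frac{D_i}{2}\int_\Omega u_0u_i|\na\mu_i|^2dx
  +\sum_{i=1}^n\frac{D_i}{2}\int_\Omega\big(|\na F_i[u]|^2+|\na\mu_i^D|^2\big)dx.
\end{align*}
The last sum is at most $C$. Moreover, $|h(u)-\mu^D\cdot u|\le\log(n+1)+|\mu^D|$, so
$E(t)\ge\frac\eps2\|v(t)\|_{L^2(\Omega)}^2-C$ and, by the choice of $\eps_N$,
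$E(0)\le C$. Integration in time yields
$$
  \eps\|v(t)\|_{L^2(\Omega)}^2+\sum_{i=1}^n\int_0^t\int_\Omega u_0u_i|\na\mu_i|^2dxds
  \le C(1+t)\quad\mbox{for }0\le t<T^*.
$$
Since $|c(t)|=\|v(t)\|_{L^2(\Omega)}$, we conclude that $T^*=\infty$, and \eqref{2.ent}
follows.
\end{proof}

{\em Step 2: Uniform estimates.}
Next, we express \eqref{2.ent} in terms of the concentrations.

\begin{lemma}[Uniform estimates]\label{lem.est}
For $i=1,\ldots,n$, the fluxes $J_i^N$ are bounded in $L^2(Q_T;\R^d)$, and the functions
$$
  (u_0^N)^{1/2},\quad (u_0^N)^{1/2}u_i^N,\quad u_0^N,\quad u_0^Nu_i^N
$$
are bounded in $L^2(0,T;H^1(\Omega))$, uniformly in $N$.
\end{lemma}

\begin{proof}
We drop the index $N$ again. The bound for the fluxes follows from \eqref{2.ent} and
$|J_i|^2\le2D_i^2(u_0u_i|\na\mu_i|^2+|\na F_i[u]|^2)$. By \eqref{2.flux} and
$\sum_{i=1}^nu_i=1-u_0$,
\begin{align}
  \sum_{i=1}^nu_0u_i|\na\mu_i|^2
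  &=\sum_{i=1}^n\frac{|u_0\na u_i-u_i\na u_0|^2}{u_0u_i}
  =u_0\sum_{i=1}^n\frac{|\na u_i|^2}{u_i}+\Big(1+\frac1{u_0}\Big)|\na u_0|^2
  \label{2.id} \\
  &\ge\sum_{i=1}^n|u_0^{1/2}\na u_i|^2+4|\na u_0^{1/2}|^2. \nonumber
\end{align}
Thus $\na u_0^{1/2}$ and $\na(u_0^{1/2}u_i)=u_0^{1/2}\na u_i+u_i\na u_0^{1/2}$ are
bounded in $L^2(Q_T)$. The functions $u_0^{1/2}$ and $u_0^{1/2}u_i$ have values in
$[0,1]$, so the product rule gives the bounds for $u_0$ and $u_0u_i$.
\end{proof}

{\em Step 3: Weak convergence at every time.}
We pass to a subsequence such that $J_i^N\rightharpoonup\overline J_i$ weakly in
$L^2(Q_T;\R^d)$ for all $i$. No further subsequence will be needed. By \eqref{2.ent},
$\|\eps_Nv^N(t)\|_{L^2(\Omega)}\le C\eps_N^{1/2}\to0$. Integrating \eqref{2.gal} over
$(0,t)$ and using \eqref{2.init}, we therefore obtain
$$
  \lim_{N\to\infty}\int_\Omega u_i^N(t)\phi\,dx
  =\int_\Omega u_i^0\phi\,dx-\int_0^t\int_\Omega\overline J_i\cdot\na\phi\,dxds
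$$
for every $t\in[0,T]$ and every $\phi\in\bigcup_mV_m$. These test functions are dense in
$L^2(\Omega)$, and $0\le u_i^N\le1$. Hence, for every $t$, the sequence $u^N(t)$ converges
weakly in $L^2(\Omega;\R^n)$ to some $u(t)$. The limit has values in the closed convex set
$\overline\DD$, and by density,
\begin{equation}\label{2.int}
  \int_\Omega u_i(t)\phi\,dx
  =\int_\Omega u_i^0\phi\,dx-\int_0^t\int_\Omega\overline J_i\cdot\na\phi\,dxds
  \quad\mbox{for }\phi\in V,\ t\in[0,T].
\end{equation}
In particular, the bounded map $u:[0,T]\to L^2(\Omega;\R^n)$ is weakly continuous, and
thus measurable. Identity \eqref{2.int} says that $u_i\in H^1(0,T;V')$, $u_i(0)=u_i^0$, and
\begin{equation}\label{2.weak}
  \int_0^T\langle\pa_tu_i,\phi\rangle\,dt+\int_{Q_T}\overline J_i\cdot\na\phi\,dxdt=0
  \quad\mbox{for }\phi\in L^2(0,T;V).
\end{equation}

The embedding $L^2(\Omega)\hookrightarrow H^1(\Omega)'$ is compact, being the adjoint of
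the Rellich embedding. Consequently, $u_i\in C([0,T];H^1(\Omega)')$, and
$u_i^N(t)\to u_i(t)$ strongly in $H^1(\Omega)'$ for every $t$. By dominated convergence
in time,
\begin{equation}\label{2.dual}
  u_i^N\to u_i\quad\mbox{strongly in }L^2(0,T;H^1(\Omega)')
  \mbox{ and weakly in }L^2(Q_T)
\end{equation}
for $i=1,\ldots,n$ and, after summation, also for $i=0$. We set $\Phi(t)=\Phi[u(t)]$
and $F_i=\beta z_i\Phi+W_i$. Then \eqref{1.weak2} holds, and \eqref{2.Phi} shows that
$\Phi-\Phi^D\in C([0,T];V)$ and
\begin{equation}\label{2.F}
  \na F_i[u^N]\to\na F_i\quad\mbox{strongly in }L^2(Q_T).
\end{equation}

\medskip
{\em Step 4: Strong convergence.}
We expand two squares. The first one is
$$
  \int_{Q_T}(u_0^N-u_0)^2dxdt
  =\int_{Q_T}(u_0^N-u_0)\,u_0^N\,dxdt-\int_{Q_T}(u_0^N-u_0)\,u_0\,dxdt.
$$
The first term on the right is bounded in modulus by
$$
  \|u_0^N-u_0\|_{L^2(0,T;H^1(\Omega)')}\|u_0^N\|_{L^2(0,T;H^1(\Omega))},
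$$
which tends to zero by \eqref{2.dual} and Lemma \ref{lem.est}. The second term tends to
zero by weak convergence. Hence $u_0^N\to u_0$ strongly in $L^2(Q_T)$. The second square is
$$
  \int_{Q_T}u_0^N(u_i^N-u_i)^2dxdt
  =\int_{Q_T}(u_i^N-u_i)\,u_0^Nu_i^N\,dxdt-\int_{Q_T}(u_i^N-u_i)\,u_0^Nu_i\,dxdt.
$$
Here the first term tends to zero as before, because $u_0^Nu_i^N$ is bounded in
$L^2(0,T;H^1(\Omega))$. So does the second one, because $u_i^N-u_i\rightharpoonup0$
weakly and $u_0^Nu_i\to u_0u_i$ strongly in $L^2(Q_T)$.

Let $r^N=(u_0^N)^{1/2}$ and $r=u_0^{1/2}$. Since $|r^N-r|^2\le|u_0^N-u_0|$ and
$r^Nu_i^N-ru_i=r^N(u_i^N-u_i)+(r^N-r)u_i$, we have shown that
\begin{equation}\label{2.strong}
  r^N\to r,\qquad r^Nu_i^N\to ru_i,\qquad u_0^N\to u_0
  \qquad\mbox{strongly in }L^2(Q_T).
\end{equation}
By Lemma \ref{lem.est}, the three limits belong to $L^2(0,T;H^1(\Omega))$, and the
convergences also hold weakly in this space.

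\medskip
{\em Step 5: Identification of the flux and the boundary values.}
According to \eqref{2.flux},
$$
  J_i^N=D_i\Big(r^N\na(r^Nu_i^N)-3(r^Nu_i^N)\na r^N+r^N(r^Nu_i^N)\na F_i[u^N]\Big).
$$
In each of the three terms, the gradient converges at least weakly in $L^2(Q_T)$, by
Step 4 and \eqref{2.F}. Its coefficient converges strongly in $L^2(Q_T)$, by
\eqref{2.strong} and $0\le r^N,u_i^N\le1$. The products therefore converge weakly in
$L^1(Q_T)$, and
$$
  \overline J_i=D_i\big(r\na(ru_i)-3ru_i\na r+u_0u_i\na F_i\big).
$$
Inserting this expression into \eqref{2.weak} gives \eqref{1.weak1}.

Finally, $\mu^N(t)$ and $\mu^D$ have the same trace on $\Gamma_D$, and taking traces
commutes with the Lipschitz maps $U_0$ and $U_0^{1/2}U_i$. Hence $u_0^N-u_0^D$ and
$r^Nu_i^N-(u_0^D)^{1/2}u_i^D$ lie in $L^2(0,T;V)$. This is a closed subspace of
$L^2(0,T;H^1(\Omega))$, so it contains the weak limits. This proves \eqref{1.trace} and
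completes the proof of Theorem \ref{thm.ex}. \qed


\begin{appendix}
\section{The condition on the boundary data}

The following example, which is not used in the proof above, shows that
$\mu^D\in H^1(\Omega;\R^n)$ cannot be replaced in (A4) by $u^D\in H^1(\Omega;\R^n)$. Its
data are smooth, $u^0$ and $u^D$ take values in $\DD$ at every point of $\Omega$, and all
other hypotheses listed in \cite{GeJu18} are satisfied.

\begin{lemma}\label{lem.counter}
Let $d=n=1$, $\Omega=(0,1)$, $\Gamma_D=\{0,1\}$, $D_1=\beta=\lambda=1$, $z_1=0$,
$f=W_1=\Phi^D=0$, and $u_1^0(x)=u_1^D(x)=1-x/2$. Then no function $u$ has all the
properties stated in Theorem \ref{thm.ex}.
\end{lemma}

\begin{proof}
Suppose that $u$ is such a function. As $u_0^{1/2}$ is bounded and lies in
$L^2(0,T;H^1(\Omega))$, so does $u_1=1-u_0$, and the flux in \eqref{1.weak1} equals
$u_0\pa_xu_1-u_1\pa_xu_0=\pa_xu_1$. Since $u_1^D$ is affine, the function
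$$
  y=u_1-u_1^D\in L^2(0,T;H_0^1(\Omega))\cap H^1(0,T;H^{-1}(\Omega))
$$
solves the heat equation with $y(0)=0$. Testing with $y$ gives $y=0$. Hence $u_0=x/2$, and
$|\pa_xu_0^{1/2}|^2=1/(8x)$ is not integrable on $(0,1)$. This contradicts
$u_0^{1/2}\in L^2(0,T;H^1(\Omega))$.
\end{proof}
\end{appendix}


\end{document}
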